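\documentclass[11pt]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Chromatic Spanners in High Dimension:\\ A Sharp Threshold at $1+\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
How many colors guarantee that every finite set in $\R^d$ has a properly colored $t$-spanner? We show that the answer has a sharp threshold at $t=1+\sqrt2$. For fixed $1<t<1+\sqrt2$ it is exponential in $d$, at $t=1+\sqrt2$ it grows polynomially, and for fixed $t>1+\sqrt2$ it is bounded independently of $d$. We also determine the trade-off above the threshold up to a constant factor. The best stretch factor that $k$ colors guarantee in all dimensions is $1+\sqrt2+\Theta(1/(k\log k))$. If the points must be colored on-line, it is $1+\sqrt2+\Theta(1/k)$. For the $\ell_p$ norm with $1\le p\le2$ the threshold is $1+2^{1/p}$, and no norm has a smaller threshold than the Euclidean one.
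\end{abstract}

\section{Introduction}

Fix a finite set $P\subset\R^d$, and write $|pq|$ for the Euclidean distance between $p$ and $q$. A graph on $P$, with edges weighted by their lengths, is a \emph{$t$-spanner} if any two points $p,q$ are joined by a path of length at most $t|pq|$. The least such $t$ is its \emph{stretch factor}; see~\cite{NS} for background. A spanner is \emph{$k$-chromatic} if it can be properly colored with $k$ colors.

Bose, Carmi, Couture, Maheshwari, Smid and Zeh~\cite{BCCMSZ} asked what stretch factor $k$ colors can guarantee. In the plane, they found the answers $3$, $2$ and $\sqrt2$ for $k=2,3,4$, and they obtained $1+O(1/k)$ for large $k$ by covering the directions with cones. In $\R^d$, such a covering takes exponentially many cones. We ask when this cost is necessary.

\begin{problem}\label{prob:off}
Let $\chi_d(t)$ be the least $k$ such that every finite subset of $\R^d$ has a $k$-chromatic $t$-spanner. For which $t$ is $\chi_d(t)$ bounded independently of $d$, and how fast does it grow otherwise? With $t_d(k)=\inf\{t:\chi_d(t)\le k\}$, determine $t_\infty(k)=\sup_d t_d(k)$.
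\end{problem}

Two cases are easy. For $t<2$, the only $t$-spanner of a regular simplex is the complete graph, so $\chi_d(t)>d$. For $t=3$, the two-color construction of~\cite{BCCMSZ} works in every metric space. Between these values, cliques are of no use for lower bounds, because the edges that every $t$-spanner must contain form a triangle-free graph.

We show that $\chi_d(t)$ is nevertheless exponential in $d$ for every fixed $t<1+\sqrt2$. At $t=1+\sqrt2$ it lies between $d^{1/4-o(1)}$ and $O(d/\log d)$, and for every larger $t$ it is bounded. More precisely,
\[
t_\infty(k)=1+\sqrt2+\Theta\Big(\frac1{k\log k}\Big).
\]
The upper bounds combine a greedy algorithm from~\cite{BCCMSZ} with known theorems on spherical codes and triangle-free graphs. Most of our work goes into the lower bounds, which use sparse random sets of words in Hamming spaces.

The second question of~\cite{BCCMSZ} concerns points that arrive one at a time. A deterministic algorithm gives each point a permanent color on arrival. After every insertion, the pairs with different colors must form a $t$-spanner of the current set.

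\begin{problem}\label{prob:on}
Let $t'_d(k)$ be the infimum of the values $t$ for which such an algorithm exists in $\R^d$ with $k$ colors. Determine $t'_\infty(k)=\sup_d t'_d(k)$.
\end{problem}

We prove that $t'_\infty(k)=1+\sqrt2+\Theta(1/k)$. Thus the threshold is the same on-line, and approaching it costs a logarithmic factor more colors. These results concern high dimension, and they do not improve the planar bounds of~\cite{BCCMSZ}.

Section~\ref{sec:ellipse} collects the geometric tools. Sections~\ref{sec:exp} and~\ref{sec:off} treat Problem~\ref{prob:off} below and above the threshold, and Section~\ref{sec:on} treats Problem~\ref{prob:on}. Section~\ref{sec:norms} deals with other norms, and Section~\ref{sec:concl} lists open questions. Table~\ref{tab} gives an overview.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
quantity & lower bound & upper bound\\\hline
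$\chi_d(t)$, fixed $1<t<1+\sqrt2$ & $2^{\Omega(d)}$ & $2^{O(d)}$\\\hline
$\chi_d(1+\sqrt2)$ & $\Omega(d^{1/4}/\sqrt{\log d})$ & $O(d/\log d)$\\\hline
$t_\infty(k)$ (off-line) & $1+\sqrt2+\Omega(1/(k\log k))$ & $1+\sqrt2+O(1/(k\log k))$\\\hline
$t'_\infty(k)$ (on-line) & $1+\sqrt2+1/(500k)$ & $1+\sqrt{2k/(k-1)}$\\\hline
\end{tabular}
\smallskip
\caption{The bounds proved for Euclidean space.}\label{tab}
\end{table}

\paragraph{Motivation and earlier work:}
A proper coloring of a network is a schedule in which neighbors are never active together; this was the wireless application behind~\cite{BCCMSZ}. Our results say exactly for which stretch factors the length of such a schedule can be independent of the dimension.

Work on high-dimensional spanners has concentrated on the number of edges; see Har-Peled, Indyk and Sidiropoulos~\cite{HIS} and Krauthgamer and Petruschka~\cite{KP}. Spanners for a coloring that is given in advance are studied in~\cite{BCCMMS,FT}. We know of no earlier work on Problems~\ref{prob:off} and~\ref{prob:on} in growing dimension.

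Buci\'c and Davies~\cite{BD} and Tomon~\cite{Tomon} constructed unit-distance graphs of large girth and exponential chromatic number. A spanner may omit an edge of such a graph if there is a short detour. We need the additional property that a large region around every edge contains no other point.

\section{The $t$-Ellipse Property}\label{sec:ellipse}

Unless stated otherwise, this section applies to any norm on $\R^d$. For $t>1$ and distinct points $p,q$, let
\[
E_t(p,q)=\{r:|pr|+|rq|\le t|pq|\}.
\]
The following definition and proposition are from~\cite{BCCMSZ}.

\begin{definition}
A coloring of $P$ has the \emph{$t$-ellipse property} if, whenever two distinct points $p,q\in P$ have the same color, $E_t(p,q)$ contains a point of $P$ of another color.
\end{definition}

\begin{proposition}\label{prop:equiv}
A coloring of $P$ is a proper coloring of some $t$-spanner of $P$ if and only if it has the $t$-ellipse property.
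\end{proposition}
\begin{proof}
Let $p$ and $q$ have the same color in a properly colored $t$-spanner. The second vertex of a shortest path from $p$ to $q$ has another color and lies in $E_t(p,q)$. Conversely, given the property, join all pairs with different colors. Every remaining pair then has a short enough path with two edges.\qed
\end{proof}

Call a pair $p,q\in P$ \emph{$t$-forced} if $E_t(p,q)\cap P=\{p,q\}$. Every $t$-spanner contains all $t$-forced pairs as edges. Each of our lower bounds comes from a graph of forced pairs.

For the upper bounds, let $A(t)$ be the largest number of unit vectors whose pairwise distances all exceed $t-1$.

\begin{proposition}\label{prop:sep}
Let $q_1,\dots,q_m$ be points other than $p$, with $|pq_1|\le\dots\le|pq_m|$. If $q_i\notin E_t(p,q_j)$ for all $i<j$, then $m\le A(t)$.
\end{proposition}
\begin{proof}
Let $u_i$ be the unit vector from $p$ towards $q_i$. For $i<j$, put $r=p+|pq_j|u_i$. Since $q_i$ lies on the segment $pr$,
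\[
t|pq_j|<|pq_i|+|q_iq_j|\le|pr|+|rq_j|=|pq_j|\,(1+|u_i-u_j|).
\]
Hence $|u_i-u_j|>t-1$.\qed
\end{proof}

For an integer $m\ge2$, define
\[
\tau(m)=1+\sqrt{\frac{2m}{m-1}}\;\le\;1+\sqrt2+\frac1{\sqrt2\,(m-1)}.
\]
The next bounds are classical; the last two are due to Rankin~\cite{Rankin}.

\begin{proposition}\label{prop:A}
For every norm on $\R^d$, we have $A(t)\le\big(\frac{t+1}{t-1}\big)^d$. For the Euclidean norm, $A(1+\sqrt2)\le d+1$ and $A(\tau(m))\le m-1$.
\end{proposition}
\begin{proof}
The balls of radius $(t-1)/2$ around the unit vectors are disjoint and lie in a ball of radius $(t+1)/2$. Comparing volumes gives the first bound. The second is the fact that at most $d+1$ vectors in $\R^d$ have pairwise negative inner products. For the third, $m$ such unit vectors would have pairwise inner products below $-1/(m-1)$, so their sum would have negative squared length.\qed
\end{proof}

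The spanner in the proof of Proposition~\ref{prop:equiv} can have quadratic size. Doubling the number of colors avoids this, with no loss in the stretch factor. We use the hitting-set idea of Aingworth \emph{et al.}~\cite{ACIM}.

\begin{proposition}\label{prop:sparse}
Let $|P|=n\ge2$, and suppose that every subset of $P$ has a $k$-coloring with the $t$-ellipse property. Then $P$ has a $2k$-chromatic $t$-spanner with $O(n^{3/2}\sqrt{A(t)\log n})$ edges.
\end{proposition}
\begin{proof}
Write $A=A(t)$. We may assume $A\le n\ln n$, since otherwise the bound is trivial. Let $m=\lceil\sqrt{(n\ln n)/A}\,\rceil$. Call a pair \emph{poor} if its ellipse contains fewer than $m$ points of $P$.

A point $p$ is in at most $Am$ poor pairs. Indeed, among its partners in poor pairs, repeatedly select a farthest remaining one, $q$, and discard all those in $E_t(p,q)$. Each step discards fewer than $m$ points, and there are at most $A$ steps by Proposition~\ref{prop:sep}.

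A set of $\lceil 2n\ln n/m\rceil$ independent random points of $P$ misses the ellipse of a given non-poor pair with probability at most $n^{-2}$. So some set $Z\subseteq P$ of at most this size meets all these ellipses. Color $Z$ and $P\setminus Z$ separately with the $t$-ellipse property, using disjoint palettes. Join all pairs that have different colors and meet $Z$. For each poor pair in $P\setminus Z$, add its path of one or two edges from the proof of Proposition~\ref{prop:equiv}. Every other pair in $P\setminus Z$ has a short enough path through a point of $Z$. The number of edges is at most $n(|Z|+Am)$.\qed
\end{proof}

\section{Upper and lower bounds on $\chi_d(t)$}\label{sec:exp}

All our off-line upper bounds come from Algorithm~\ref{alg:off}. For $t=2$, it is the three-color algorithm of~\cite{BCCMSZ}.

\begin{algorithm}
\caption{Off-line coloring}\label{alg:off}
\begin{algorithmic}[1]
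\REQUIRE a finite set $P$ and a number $t>1$
\ENSURE a coloring of $P$ with the $t$-ellipse property
\STATE $G\leftarrow$ the graph on $P$ without edges
\FOR{each pair $p,q$ of $P$, in non-decreasing order of distance}
\IF{no edge of $G$ has both endpoints in $E_t(p,q)$}
\STATE add the edge $pq$ to $G$
\ENDIF
\ENDFOR
\STATE output a proper coloring of $G$ with $\chi(G)$ colors
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:greedy}
In any norm, the output of Algorithm~\ref{alg:off} has the $t$-ellipse property, and $G$ has maximum degree at most $A(t)$. If $t\ge2$, then $G$ is triangle-free.
\end{lemma}
\begin{proof}
If $p$ and $q$ have the same color, then $pq$ was rejected, so $E_t(p,q)$ contains both endpoints of an edge. One of them has a color different from that of $p$.

Suppose that $pr$ was added before $pq$. Since $p\in E_t(p,q)$, we must have $r\notin E_t(p,q)$. Proposition~\ref{prop:sep} now bounds the degree of $p$. If $pq$ were the last edge added to a triangle $pqr$, then $|pr|+|rq|\le2|pq|$, which contradicts $r\notin E_t(p,q)$ when $t\ge2$.\qed
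\end{proof}

We turn to lower bounds. Following Erd\H{o}s~\cite{Erdos}, we take a random structure and delete its few defects. Here it is the vertices that must be sampled, since an unwanted point would provide a detour. We control the independent sets of the sample with the algorithm of Kleitman and Winston~\cite{KW}; see~\cite{Samotij} for this use of it.

\begin{lemma}\label{lem:sample}
Let $H$ be a graph on $M$ vertices, and let $K\ge100$, $\gamma>0$ and $0<\sigma\le1$ satisfy $\gamma\sigma M\ge2K\ln K$. Suppose that every set $U$ of at least $M/K^2$ vertices contains a vertex with at least $\gamma|U|$ neighbors in $U$.

Let $X$ contain each vertex independently with probability $\sigma$, and let $B\subseteq X$ be a set depending on $X$, with expected size at most $\sigma M/20$. Then, for some outcome, $\chi(H[X\setminus B])\ge K/12$.
\end{lemma}
\begin{proof}
Put $\nu=\sigma M$ and $m=\lceil\nu/K\rceil$. The hypothesis implies $\gamma\le1$, so $\nu\ge K$ and $m\le2\nu/K$.

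We first count the independent sets $I$ of size $3m$ in $H$. Start with $U=V(H)$ and $S=\emptyset$, and repeat the following step until $|S|=m$. Choose a vertex $u$ of maximum degree in $H[U]$, breaking ties by a fixed order, and remove it from $U$. If $u\in I$, also add $u$ to $S$ and remove its neighbors from $U$.

Throughout, $I\setminus S\subseteq U$, so the process does reach $|S|=m$. The final set $U$ is determined by $S$, because the process can be replayed from $S$. It has fewer than $M/K^2$ vertices. Otherwise each of the $m$ additions to $S$ would have removed at least a fraction $\gamma$ of $U$, leaving $|U|\le(1-\gamma)^mM<e^{-\gamma m}M\le M/K^2$.

Consequently, the expected number of independent sets of size $3m$ in $H[X]$ is at most
\[
\binom Mm\binom{\lfloor M/K^2\rfloor}{2m}\sigma^{3m}
\le\Big(\frac{e\nu}m\Big)^m\Big(\frac{e\nu}{2mK^2}\Big)^{2m}
\le\Big(\frac{e^3}{4K}\Big)^m<\frac1{10}.
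\]
By Chebyshev's inequality, $|X|<3\nu/4$ has probability at most $16/\nu\le0.16$. By Markov's inequality, $|B|>\nu/4$ has probability at most $0.2$. For some outcome, therefore, $H[X\setminus B]$ has at least $\nu/2$ vertices and independence number below $3m\le6\nu/K$.\qed
\end{proof}

We apply the lemma to the cube $\{0,1\}^d$. Write $h(x,y)$ for the Hamming distance. Let $x\ne y$ be words and $\ell=h(x,y)$. For a word $r$, let $b$ be the number of coordinates in which $r$ differs from both $x$ and $y$. Then
\begin{equation}\label{eq:ab}
\{h(x,r),\,h(y,r)\}=\{b+a,\;b+\ell-a\}\qquad\text{for a unique } a\in[0,\ell/2].
\end{equation}
Say that $r$ is \emph{$(\epsilon,\kappa)$-close} to $xy$ if $b+\kappa a\le(1-\epsilon)\ell$.

We will see that every word in the ellipse of $xy$ is close to $xy$. When $\ell/d$ is small, the close words are exponentially fewer than the words at distance $\ell$ from $x$. So a random set can be dense enough to have many pairs at distance about $\ell$, yet sparse enough to leave their ellipses empty.

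\begin{lemma}\label{lem:cube}
Let $0<\epsilon\le1/2$, $\kappa\ge0$ and $0<\lambda\le1/e$ satisfy $\lambda^{\epsilon/10}(1+\lambda^\kappa)^2\le1$. For every $d$, there is a graph $G$ on a set $P\subseteq\{0,1\}^d$ such that
\[
\chi(G)\ge\frac1{200}\exp\Big(\frac{\epsilon^2\lambda d}{1200}\Big)
\]
and, for every edge $xy$ of $G$, no word of $P\setminus\{x,y\}$ is $(\epsilon,\kappa)$-close to $xy$.
\end{lemma}
\begin{proof}
Put
\[
\theta=\frac\lambda{1+\lambda},\qquad w=\theta d,\qquad\eta=\frac\epsilon{10},\qquad K=\frac12\exp\Big(\frac{\eta^2w}6\Big).
\]
Since $\theta\ge\lambda/2$, it suffices to achieve $\chi(G)\ge K/100$. This is trivial if $K<100$, so assume $K\ge100$. Let $H$ be the graph on $\{0,1\}^d$ in which $x$ and $y$ are adjacent when $(1-\eta)w\le h(x,y)\le(1+\eta)w$.

Define the decreasing function $\mu(s)=\lambda^s(1+\lambda)^{-d}$, and let $\mu_0=\mu((1-\eta)w)$. If each bit of $x$ is flipped independently with probability $\theta$, the result is $y$ with probability $\mu(h(x,y))$.

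\medskip\noindent\textbf{Large sets contain many edges.}
The matrix with entries $\mu(h(x,y))$ is a tensor power of a symmetric $2\times2$ matrix with eigenvalues $1$ and $1-2\theta>0$. It is therefore positive semidefinite, and the constant vector has eigenvalue $1$. Hence, for every set $U$ of words,
\[
\sum_{x,y\in U}\mu(h(x,y))\ge\frac{|U|^2}{2^d}.
\]
By the Chernoff bound, the flipped word fails to be adjacent to $x$ with probability at most $2\exp(-\eta^2w/3)=1/(2K^2)$. If $|U|\ge2^d/K^2$, then the non-adjacent pairs, including those with $x=y$, contribute at most $|U|/(2K^2)\le|U|^2/2^{d+1}$ to the sum. Each adjacent ordered pair contributes at most $\mu_0$. So $H[U]$ has average degree at least $\gamma|U|$, where $\gamma=1/(2^{d+1}\mu_0)$.

Let $D=4K\ln K$ and $\sigma=D\mu_0$. Then $\gamma\sigma2^d=2K\ln K$. Also $D\le4K^2=\exp(\eta^2w/3)$ and $\mu_0\le e^{-w/2}$, so $\sigma\le1$.

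\medskip\noindent\textbf{Few edges have a close word.}
Each neighbor of $x$ is reached with probability at least $\mu((1+\eta)w)=\lambda^{2\eta w}\mu_0$. Thus $x$ has at most $\lambda^{-2\eta w}/\mu_0$ neighbors in $H$.

Fix an edge $xy$ of $H$ and let $\ell=h(x,y)$. At most $2\binom\ell a\binom{d-\ell}b$ words have given values of $a$ and $b$ in~\eqref{eq:ab}. A close word satisfies $\lambda^{b+\kappa a-(1-\epsilon)\ell}\ge1$, so the number of close words is at most
\[
2\sum_{a,b}\binom\ell a\binom{d-\ell}b\lambda^{b+\kappa a-(1-\epsilon)\ell}
\le2\lambda^{-(1-\epsilon)\ell}(1+\lambda^\kappa)^\ell(1+\lambda)^d
\le\frac{2\lambda^{(\epsilon-3\eta)w}}{\mu_0}.
\]
The last step uses the three relations
\[
(1-\epsilon)\ell\le(1-\epsilon+\eta)w,\qquad
(1+\lambda^\kappa)^\ell\le(1+\lambda^\kappa)^{2w}\le\lambda^{-\eta w},\qquad
(1+\lambda)^d=\frac{\lambda^{(1-\eta)w}}{\mu_0}.
\]

Sample $X$ with probability $\sigma$. Put $x\in X$ into $B$ if there are a neighbor $y\in X$ and a word of $X\setminus\{x,y\}$ that is close to $xy$. Given $x\in X$, this has probability at most
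\[
\sigma^2\cdot\frac{\lambda^{-2\eta w}}{\mu_0}\cdot\frac{2\lambda^{(\epsilon-3\eta)w}}{\mu_0}
=2D^2\lambda^{\epsilon w/2}
\le2\exp\Big(\frac{2\eta^2w}3-\frac{\epsilon w}2\Big)\le2e^{-\epsilon w/4}.
\]
Since $K\ge100$ implies $\epsilon^2w>3000$, this is less than $1/20$. By Lemma~\ref{lem:sample}, we can take $P=X\setminus B$ and $G=H[P]$.\qed
\end{proof}

\begin{lemma}\label{lem:close}
Let $0<\delta\le1$ and $t=1+\sqrt2-\delta$. If $x,y,r\in\{0,1\}^d$ and $r\in E_t(x,y)$ in the Euclidean norm, then $r$ is $(\delta/2,1/12)$-close to $xy$.
\end{lemma}
\begin{proof}
Put $\epsilon=\delta/2$ and $s=a/\ell\in[0,1/2]$. If $r$ is not close, then $b/\ell>1-\epsilon-s/12$. The Euclidean distance between words is $\sqrt h$, so~\eqref{eq:ab} gives
\[
\frac{|xr|+|ry|}{|xy|}>g(s):=\sqrt{1-\epsilon+\tfrac{11}{12}s}+\sqrt{2-\epsilon-\tfrac{13}{12}s}.
\]
The function $g$ is concave, so its minimum on $[0,1/2]$ is at an endpoint. Using $\sqrt{c-\epsilon}\ge\sqrt c-\epsilon$ for $c\ge1$, we get
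\[
g(0)\ge1+\sqrt2-2\epsilon=t,\qquad g(1/2)\ge2\sqrt{35/24}-2\epsilon>t,
\]
because $2\sqrt{35/24}>2.415>1+\sqrt2$. Thus $r\notin E_t(x,y)$.\qed
\end{proof}

\begin{theorem}\label{thm:exp}
For every $d\ge1$:
\begin{enumerate}
\item If $t>1$, then $\chi_d(t)\le\big(\frac{t+1}{t-1}\big)^d+1$.
\item If $0<\delta\le1$, then $\chi_d(1+\sqrt2-\delta)\ge\frac1{200}\exp\big((\delta/4)^{14}d/300\big)$.
\end{enumerate}
In particular, $\chi_d(t)=2^{\Theta(d)}$ for every fixed $t$ with $1<t<1+\sqrt2$.
\end{theorem}
\begin{proof}
The first item follows from Lemma~\ref{lem:greedy} and Proposition~\ref{prop:A}. For the second, take $\epsilon=\delta/2$, $\kappa=1/12$ and $\lambda=(\epsilon/2)^{12}$. Then $(1+\lambda^\kappa)^2\le e^\epsilon$ and $\lambda^{\epsilon/10}=\exp(-1.2\,\epsilon\ln(2/\epsilon))\le e^{-\epsilon}$, so Lemma~\ref{lem:cube} applies. By Lemma~\ref{lem:close}, all edges of the resulting graph are forced. Finally, $\epsilon^2\lambda=4(\delta/4)^{14}$, and $\chi_d(t)$ is non-increasing in $t$.\qed
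\end{proof}

\section{Upper and lower bounds on $t_\infty(k)$}\label{sec:off}

Above the threshold, the graph of Algorithm~\ref{alg:off} has bounded degree and no triangles. We can then use Molloy's sharpening of a theorem of Johansson~\cite{Molloy}: a triangle-free graph of maximum degree at most $\Delta$ has chromatic number at most $(1+o(1))\Delta/\ln\Delta$ as $\Delta\to\infty$.

\begin{lemma}\label{lem:upper}
We have $\chi_d(1+\sqrt2)=O(d/\log d)$ and
\[
t_\infty(k)\le1+\sqrt2+\frac{1+o(1)}{\sqrt2\,k\ln k}.
\]
\end{lemma}
\begin{proof}
Combine Molloy's theorem with Lemma~\ref{lem:greedy} and Proposition~\ref{prop:A}. For $t=1+\sqrt2$, the degree is at most $d+1$. For $t=\tau(m)$, it is less than $m$ in every dimension. If $\epsilon>0$ is fixed, $k$ is large and $m=\lfloor(1-\epsilon)k\ln k\rfloor$, then $k$ colors suffice.\qed
\end{proof}

For a matching lower bound, we need graphs of small degree and large chromatic number in which adjacent edges meet at obtuse angles. We first obtain right angles, and then move the points slightly.

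Consider words of length $N$ over the alphabet $[Q]=\{1,\dots,Q\}$. A \emph{line in direction $i$} is a set of $Q$ words that agree outside coordinate $i$. The \emph{Hamming graph} $H$ joins two words if they lie on a common line. Call $X\subseteq[Q]^N$ \emph{thin} if every line contains at most two of its words and $H[X]$ has no $4$-cycle.

Let $e_{i,c}$, for $i\in[N]$ and $c\in[Q]$, be an orthonormal basis of $\R^{NQ}$. Define
\[
\varphi(x)=\frac1{\sqrt2}\sum_{i=1}^Ne_{i,x_i},\qquad u_{xy}=\varphi(y)-\varphi(x).
\]
Then $|u_{xy}|^2=h(x,y)$. In a thin set, the edges $xy$ at a word $x$ have different directions, so their vectors $u_{xy}$ are orthonormal.

For each word $x$ of a thin set $X$, choose a set $\Gamma(x)$ of neighbors of $x$ in $X$, and put $v_x=\sum_{y\in\Gamma(x)}u_{xy}$. Then $|v_x|^2=|\Gamma(x)|$. For an edge $xy$, the product $\ip{u_{xy}}{v_x}$ is $1$ if $y\in\Gamma(x)$ and $0$ otherwise. Moreover,
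\begin{equation}\label{eq:half}
\ip{u_{xy}}{v_z}\le\tfrac12\qquad\text{whenever $y$ and $z$ are distinct neighbors of $x$ in $X$.}
\end{equation}
To see this, let $i$ be the direction of $xy$, and note that $z_i=x_i$. Only an edge $zz'$ in direction $i$ can contribute, and there is at most one. We have $z'_i\ne y_i$, since otherwise $x,y,z',z$ would form a $4$-cycle. The contribution is therefore $1/2$.

\begin{lemma}\label{lem:move}
Let $X$ be thin, let $\Delta\ge1$, and suppose that $|\Gamma(x)|\le\Delta$ for all $x\in X$. Assume the following.
\begin{enumerate}
\item[(a)] There is $a\in\{1,2\}$ such that $\ip{u_{xy}}{v_x-v_y}=a$ for every edge $xy$ of $H[X]$.
\item[(b)] If $y$ and $z$ are distinct neighbors of $x$ in $X$, then
$\ip{u_{xy}}{v_x-v_z}+\ip{u_{xz}}{v_x-v_y}\ge1/2$.
\end{enumerate}
Put $\alpha=1/(100\Delta)$ and $f(x)=\varphi(x)+\alpha v_x$. Then $f$ is injective, and every edge of $H[X]$ is $t$-forced in $f(X)$ for $t=1+\sqrt2+1/(500\Delta)$.
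\end{lemma}
\begin{proof}
Each point moves by at most $\alpha\sqrt\Delta\le1/100$, so $f$ is injective. For any two words, $\alpha^2|v_x-v_y|^2\le4\Delta\alpha^2=0.04\alpha$. Let $L^2=1-2a\alpha\ge0.96$. By (a), every edge $xy$ satisfies
\[
L^2\le|f(y)-f(x)|^2\le L^2+0.04\alpha\le1.
\]
Fix an edge $xy$ and a third word $z\in X$.

If $z$ is adjacent to neither $x$ nor $y$, then $f(z)$ is at distance at least $\sqrt2-0.02$ from both $f(x)$ and $f(y)$. The two distances add up to more than $2.78>t$, so $f(z)$ is outside the ellipse.

Otherwise we may assume that $z$ is adjacent to $x$. By (b) and the orthogonality of $u_{xy}$ and $u_{xz}$,
\[
\ip{f(y)-f(x)}{f(z)-f(x)}\le-0.5\alpha+0.04\alpha.
\]
Hence $|f(z)-f(y)|^2\ge2L^2+0.92\alpha$. With $\beta=\alpha/L^2\in[\alpha,\,0.011]$, we obtain
\[
\frac{|f(z)-f(x)|+|f(z)-f(y)|}{|f(y)-f(x)|}
\ge\frac{1+\sqrt{2+0.92\beta}}{\sqrt{1+0.04\beta}}
\ge\frac{1+\sqrt2+0.3\beta}{1+0.02\beta}
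>1+\sqrt2+0.2\beta\ge t.
\]
So $f(z)$ is again outside the ellipse.\qed
\end{proof}

\begin{lemma}\label{lem:lower}
There is a constant $c>0$ such that, for every $k\ge2$, some $d=O(k^4\log^2k)$ satisfies
\[
\chi_d\Big(1+\sqrt2+\frac c{k\ln k}\Big)>k.
\]
\end{lemma}
\begin{proof}
Put
\[
K=50k,\quad D=\lceil4K\ln K\rceil,\quad Q=2K^2,\quad N=50D^2,\quad M=Q^N,\quad\sigma=\frac D{NQ}.
\]
Let $U\subseteq[Q]^N$ have density $\rho=|U|/M$ with $\rho Q\ge2$. There are $Q^{N-1}$ lines in each direction. By the Cauchy--Schwarz inequality, the number of ordered pairs of distinct words of $U$ on a common line in a given direction is at least
\begin{equation}\label{eq:cs}
\frac{|U|^2}{Q^{N-1}}-|U|\ge\frac{\rho Q|U|}2.
\end{equation}
This applies whenever $\rho\ge1/K^2$. Summing over the directions shows that $H[U]$ has average degree at least $\gamma|U|$, where $\gamma=NQ/(2M)$. Also $\gamma\sigma M=D/2\ge2K\ln K$.

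Sample $X$ with probability $\sigma$. Put $x\in X$ into $B$ in each of the following cases. The probabilities are conditional on $x\in X$.
\begin{itemize}
\item The word $x$ has more than $100D$ neighbors in $X$. Its expected degree is at most $D$, so this has probability at most $1/100$.
\item Some line through $x$ contains two other words of $X$. This has probability at most $NQ^2\sigma^2/2=1/100$.
\item The word $x$ lies on a $4$-cycle of $H[X]$ that is not contained in a line. Such a cycle alternates between two directions, so this has probability at most $N^2Q^2\sigma^3/2=D/(100Q)\le1/100$.
\end{itemize}
By Lemma~\ref{lem:sample}, there is a thin set $X'=X\setminus B$ such that $H[X']$ has maximum degree at most $\Delta=100D$ and chromatic number at least $K/12>k$.

Let $\Gamma(x)$ consist of all neighbors of $x$ in $X'$. Condition (a) of Lemma~\ref{lem:move} holds with $a=2$. By~\eqref{eq:half}, each of the two terms in (b) is at least $1/2$. So all edges of $H[X']$ are forced in $f(X')$ for $t=1+\sqrt2+1/(50000D)$. Here $D=O(k\log k)$, and the dimension is $NQ=O(k^4\log^2k)$.\qed
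\end{proof}

\begin{theorem}\label{thm:off}
In Euclidean space:
\begin{enumerate}
\item $t_\infty(k)=1+\sqrt2+\Theta(1/(k\log k))$.
\item $\sup_d\chi_d(1+\sqrt2+\delta)=\Theta(1/(\delta\log(1/\delta)))$ as $\delta\to0^+$.
\item $\chi_d(1+\sqrt2)$ is $\Omega(d^{1/4}/\sqrt{\log d})$ and $O(d/\log d)$.
\item For $0<\delta\le1/2$, every set of $n\ge2$ points, in any dimension, has a $(1+\sqrt2+\delta)$-spanner with $O(1/(\delta\log(1/\delta)))$ colors and $O(n^{3/2}\sqrt{(\log n)/\delta})$ edges.
\end{enumerate}
\end{theorem}
\begin{proof}
The first three items follow from Lemmas~\ref{lem:upper} and~\ref{lem:lower}, since $\chi_d(t)$ is non-decreasing in $d$ and non-increasing in $t$. The fourth follows from the second and Proposition~\ref{prop:sparse}, since $A(1+\sqrt2+\delta)=O(1/\delta)$ by Proposition~\ref{prop:A}.\qed
\end{proof}

\section{Upper and lower bounds on $t'_\infty(k)$}\label{sec:on}

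Algorithm~\ref{alg:on} is the on-line algorithm of~\cite{BCCMSZ}, with ellipses in place of cones.

\begin{algorithm}
\caption{On-line coloring}\label{alg:on}
\begin{algorithmic}[1]
\REQUIRE a new point $p$, the colored earlier points, and a number $t>1$
\ENSURE a color for $p$
\STATE $R\leftarrow\emptyset$
\FOR{each earlier point $q$, in non-decreasing order of $|pq|$}
\IF{$R\cap E_t(p,q)=\emptyset$}
\STATE add $q$ to $R$
\ENDIF
\ENDFOR
\STATE give $p$ the smallest color that does not occur in $R$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:onupper}
In any norm, Algorithm~\ref{alg:on} maintains the $t$-ellipse property and uses at most $A(t)+1$ colors. Hence $t'_\infty(k)\le\tau(k)$.
\end{lemma}
\begin{proof}
Proposition~\ref{prop:sep} gives $|R|\le A(t)$. If an earlier point $q$ has the color of $p$, then $q\notin R$. So $E_t(p,q)$ contains a point of $R$, whose color is different. The last claim follows from Proposition~\ref{prop:A}.\qed
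\end{proof}

An adversary can force any number of colors on a forest, with degrees proportional to that number~\cite{Bean,GL}. The usual strategy inspects the colors and then joins a new vertex to old vertices of its choice. In geometry the old points are already placed, and there may be no position adjacent to the chosen ones. We therefore maintain a dense supply of usable positions.

\begin{lemma}\label{lem:onlower}
For every $k\ge2$, we have $t'_\infty(k)\ge1+\sqrt2+1/(500k)$.
\end{lemma}
\begin{proof}
Let $t=1+\sqrt2+1/(500k)$. Define $\rho_0=1$ and $\rho_{j+1}=\rho_j^2/(16k^2)$, and fix an integer $Q\ge2/\rho_k$. Suppose that an algorithm maintains the $t$-ellipse property in $\R^{kQ}$ with $k$ colors.

The adversary reveals words of $[Q]^k$ in stages $1,\dots,k+1$. When it reveals $x$, it defines $\Gamma(x)$ as the set of neighbors of $x$ revealed earlier. It then presents the point $f(x)$ of Lemma~\ref{lem:move}, with $\Delta=k$.

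After stage $j$, for $0\le j\le k$, there will be distinct colors $c_1,\dots,c_j$ and a set $U_j$ of at least $\rho_jQ^k$ unrevealed words. For every $x\in U_j$, the line through $x$ in direction $i$ will contain:
\begin{itemize}
\item exactly one revealed word, of stage $i$ and color $c_i$, if $i\le j$;
\item no revealed word, if $i>j$.
\end{itemize}
Initially $U_0=[Q]^k$. Stage $j+1$ reveals a set $S\subseteq U_j$ with no two words on a common line.

\medskip\noindent\textbf{The words of $S$ need new colors.}
By these rules, a line never contains more than two revealed words. A word of stage $s$ has exactly one earlier neighbor in each direction $i<s$, and that neighbor has stage $i$. Its only other possible neighbor is a single later word, in direction $s$. Since every word has at most one later neighbor, the revealed words induce a forest. In particular, they form a thin set at all times.

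Condition (a) of Lemma~\ref{lem:move} holds with $a=1$, because exactly one endpoint of each edge is the later one. For (b), let $xy$ and $xz$ be edges in directions $i$ and $l$, where $i>l$ by symmetry. An edge from $x$ to a later word has the largest direction at $x$, so $z\in\Gamma(x)$ and $z$ has stage $l$. The vector $v_z$ involves only directions smaller than $l$, so $\ip{u_{xy}}{v_z}=0$. The first term of (b) is thus non-negative. The second is at least $1-1/2$ by~\eqref{eq:half}.

All edges are therefore $t$-forced, and every word of $S$ must receive a color outside $\{c_1,\dots,c_j\}$.

\medskip\noindent\textbf{Choosing $S$ and $U_{j+1}$.}
Let $j<k$, and let $\rho\ge\rho_j$ be the density of $U_j$. Mark each word of $U_j$ independently with probability $\sigma=1/(4kQ)$. Let $S$ consist of the marked words that share no line with another marked word. Call $x\in U_j$ \emph{good} if there is a marked word $y\ne x$ on the line through $x$ in direction $j+1$, and $y$ is the only marked word on the lines through $x$ or $y$. In this case $y\in S$, and $x$ is unmarked.

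Fix distinct $x,y\in U_j$ on a line in direction $j+1$. The lines through $x$ or $y$ contain at most $2kQ$ words. So $y$ makes $x$ good with probability at least $\sigma(1-2kQ\sigma)=\sigma/2$. For fixed $x$, these events are disjoint. By~\eqref{eq:cs}, the expected number of good words is at least
\[
\frac{\rho Q|U_j|}2\cdot\frac\sigma2\ge\frac{\rho_j^2\,Q^k}{16k}.
\]
The adversary fixes a marking with at least this many good words, and reveals $S$. For at least a fraction $1/k$ of the good words $x$, the corresponding words $y$ receive the same color $c_{j+1}$. These words $x$ form the set $U_{j+1}$. They have the required properties, because the only word newly revealed on a line through $x$ is $y$.

In stage $k+1$, the adversary reveals one word of $U_k$. It needs a color different from all of $c_1,\dots,c_k$, a contradiction.\qed
\end{proof}

\begin{theorem}\label{thm:on}
For every $k\ge2$,
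\[
1+\sqrt2+\frac1{500k}\;\le\;t'_\infty(k)\;\le\;1+\sqrt{\frac{2k}{k-1}}.
\]
In particular, $t'_\infty(k)=1+\sqrt2+\Theta(1/k)$.
\end{theorem}

For $k=2$ and $k=3$, the upper bound equals the planar value found in~\cite{BCCMSZ}. Hence $t'_\infty(2)=3$ and $t'_\infty(3)=1+\sqrt3$.

\section{Other Norms}\label{sec:norms}

The same tools locate the threshold for the $\ell_p$ norms with $1\le p\le2$, and they show that the Euclidean threshold is the smallest possible.

\begin{theorem}\label{thm:norms}
Fix $p\in[1,2]$.
\begin{enumerate}
\item For fixed $t$ with $1<t<1+2^{1/p}$, the number of colors needed for $t$-spanners of finite subsets of $\ell_p^d$ is $2^{\Theta(d)}$ in the worst case.
\item In $\ell_p^d$, for every $d$ and $k\ge2$, stretch factor $1+(2k/(k-1))^{1/p}$ can be achieved on-line with $k$ colors.
\item For fixed $t$ with $1<t<1+\sqrt2$, every $d$-dimensional normed space contains a finite set whose $t$-spanners all need $d^{\Omega(1)}$ colors.
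\end{enumerate}
\end{theorem}
\begin{proof}
In the first item, the upper bound follows from Lemma~\ref{lem:greedy} and Proposition~\ref{prop:A}. For the lower bound, we may assume $t=1+2^{1/p}-2\epsilon$ with $0<\epsilon\le1/2$. Apply Lemma~\ref{lem:cube} with $\kappa=0$ and $\lambda=4^{-10/\epsilon}$. A word $r$ that is not close to $xy$ has $b/\ell>1-\epsilon$. The $\ell_p$ distance between words is $h^{1/p}$, so~\eqref{eq:ab} and concavity give
\[
\frac{|xr|+|ry|}{|xy|}\ge\Big(\frac b\ell\Big)^{1/p}+\Big(\frac b\ell+1\Big)^{1/p}>(1-\epsilon)^{1/p}+(2-\epsilon)^{1/p}\ge t.
\]
Thus all edges of the graph are $t$-forced.

For the second item, we use Schoenberg's theorem~\cite{Schoenberg}: there is a map $\psi$ from $\R$ to a Hilbert space with $\psi(0)=0$ and $\|\psi(a)-\psi(b)\|^2=|a-b|^p$. Applied to each coordinate, it sends unit vectors of $\ell_p^d$ to Euclidean unit vectors, and $p$-th powers of distances to squared distances. Proposition~\ref{prop:A} then gives $A(t)\le k-1$ for the stated $t$, and Lemma~\ref{lem:onupper} applies.

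For the third item, fix $t_1$ with $t<t_1<1+\sqrt2$. By Dvoretzky's theorem in Milman's form~\cite{MS}, the space has a subspace of dimension $\Omega(\log d)$ with a Euclidean norm $|\cdot|$ such that $|x|\le\|x\|\le(t_1/t)|x|$. In this subspace, a $t$-spanner for $\|\cdot\|$ is a $t_1$-spanner for $|\cdot|$. Now apply Theorem~\ref{thm:exp}.\qed
\end{proof}

The case $p=1$ is extreme. Two colors give stretch factor $3$, while every fixed stretch factor below $3$ requires exponentially many.

\section{Conclusion}\label{sec:concl}

The number of colors needed for Euclidean $t$-spanners drops from exponential in the dimension to bounded as $t$ passes $1+\sqrt2$. Above this value, we determined the number of colors up to a constant factor, both off-line and on-line.

Several questions remain. At the threshold itself, our bounds differ by a polynomial factor; is $\chi_d(1+\sqrt2)$ nearly linear in $d$? The on-line upper bound $1+\sqrt{2k/(k-1)}$ is exact for $k=2$ and $k=3$; is it exact for every $k$? Finally, we do not know the threshold for $\ell_p$ when $2<p<\infty$.

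\end{document}
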